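\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Coherent systems and binary forms]{Coherent systems of genus 0 and binary forms:\\
a short computation of the flips for $k=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lange and Newstead on the flips between the moduli spaces of coherent
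systems of type $(n,d,1)$ on the projective line. Each moduli space is identified with a variety of pairs of vector
spaces of binary forms. The two spaces adjacent to a critical value then project to the same Grassmannian, and the
theorem is read off from the fibres. The same projections give closed formulae, in every rank, for the Hodge
polynomials of the moduli spaces and of the flip loci.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $n$ and degree $d$ on a smooth projective curve and $V$ a $k$-dimensional space
of sections of $E$. One calls $(E,V)$ a {\it coherent system of type $(n,d,k)$} and, for real $\alpha$, puts
$$
\mu_\alpha(E,V) := \frac{d+\alpha k}{n}.
$$
The system is {\it $\alpha$-stable} if $\mu_\alpha(F,V')<\mu_\alpha(E,V)$ whenever $F$ is a non-zero subbundle of
$E$, $V'\subset V\cap H^0(F)$ and $(F,V')\neq(E,V)$. The moduli space of $\alpha$-stable systems is denoted by
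$G(\alpha;n,d,k)$ (see \cite{bgn}).

For the curve $\PP^1$ and $k=1$, Lange and Newstead determined how this space changes when $\alpha$ crosses a critical
value. Their main theorem \cite[Proposition 3.4 and Theorem 3.5]{ln3} says that the locus removed and the locus inserted
are disjoint unions of explicit Grassmannian bundles over the same bases, which are open subsets of moduli spaces of
smaller rank. They deduce that the Hodge polynomials can be computed recursively and that $h^{i,j}=0$ for $i\neq j$
\cite[Theorem 5.1]{ln3}. The proof uses the existence theorem of \cite{ln1}, the critical data sets and Ext
computations of \cite{ln2}, a stability criterion for extensions, a recursion for the numerical invariants and the
existence of universal families. Later Mozgovoy and Reineke \cite{mr} computed the motives of the moduli spaces for
$k=1$ in every genus by means of Hall algebras, as sums over the compositions of $n-1$.

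We prove both theorems of Lange and Newstead without any of these tools. What we need is the splitting of vector
bundles on $\PP^1$, cohomology and base change, and linear algebra. The idea is that the components of a section of
$E=\bigoplus\cO(a_i)$ generate an ideal in $\KK[x,y]$, and that a stable system is the same thing as a pair of
consecutive graded pieces of this ideal. Crossing a critical value amounts to moving up one degree.

This description is established in section 2. The flips are determined in section 3 (see Theorem \ref{flips}).
In section 4 we obtain the Hodge polynomials in closed form (see Theorem \ref{hodge}). The comments in section 5
cover the first and last moduli spaces and the blow-ups in rank 2.

Several ingredients are borrowed. The form of stability used in Lemma \ref{stab} goes back to Bradlow \cite{br}.
Proposition \ref{model} is modelled on Beilinson's resolution \cite{be} and on Str{\o}mme's embedding of the Quot schemes
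of $\PP^1$ in a product of two Grassmannians \cite{st}; it is also close in spirit to Rota's interpretation of stable
pairs as quotients in a tilted category \cite{ro}. The varieties which appear are known, both as varieties of graded
ideals \cite{ia,iy} and as quiver Grassmannians of the Kronecker quiver. So are their Betti numbers
\cite{iy,sz,ce}, which we rederive in a few lines. The stratification of section 3 occurs in Iarrobino \cite{ia} and in
Caldero and Zelevinsky \cite[sections 3 and 4]{cz}, who apply the same two projections to Euler characteristics.
The contribution of this paper is to identify these varieties and projections with the moduli spaces of coherent
systems and their flips. To our knowledge this has not been observed before.

The ground field $\KK$ is algebraically closed, of any characteristic. Statements about Hodge polynomials
assume $\KK=\CC$.

\section{The set up}

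Let $S_j:=H^0(\cO(j))$ be the space of forms of degree $j$ in $x,y$. The Grassmannian $Gr(r,N)$ of $r$-dimensional
subspaces of $\KK^N$ is understood to be empty unless $0\le r\le N$. By the {\it summands} of a vector bundle on
$\PP^1$ we mean the line bundles in a splitting.

Let $(E,V)$ be of type $(n,d,1)$ with $n\ge1$. Choose a generator $s$ of $V$, let $L\subset E$ be the line subbundle
containing $s$, and put $Q:=E/L$. Contraction with $s$ gives maps
$$
\sigma_j: H^0(E^*(j))\ra S_j
$$
with kernel $H^0(Q^*(j))$. We denote the image of $\sigma_j$ by $I_j$. Consider the conditions
\begin{itemize}
\item[$(A_j)$] all summands of $E$ have degree $\le j$; equivalently, $E^*(j)$ is generated by its sections;
\item[$(B_j)$] all summands of $Q$ have degree $>j$; equivalently, $\sigma_j$ is injective.
\end{itemize}
Clearly $(A_{j-1})$ implies $(A_j)$, and $(B_j)$ implies $(B_{j-1})$.

\begin{lemma} \label{stab}
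Let $b\in\ZZ$ and $p=nb-d$.

{\em (a)} For $p<\alpha<p+n$, the system $(E,V)$ is $\alpha$-stable if and only if $(A_b)$ and $(B_b)$ hold.

{\em (b)} It is $p$-stable if and only if $(A_{b-1})$ and $(B_b)$ hold.
\end{lemma}

\begin{proof}
Put $\tau=(d+\alpha)/n$. For a subsystem $(F,0)$ the stability inequality says that $F$ has slope $<\tau$.
For a subsystem $(F,V)$ we have $L\subset F$, and it says that the quotient $E/F$ of $Q$ has slope $>\tau$.
So $(E,V)$ is $\alpha$-stable if and only if all summands of $E$ have degree $<\tau$ and all summands of $Q$
have degree $>\tau$. Now $b<\tau<b+1$ in case (a) and $\tau=b$ in case (b).
\end{proof}

Define the closed subscheme
$$
X_b(p,n):=\{(U,W)\in Gr(p,S_{b-1})\times Gr(p+n,S_b)\;:\; xU+yU\subset W\}.
$$

\begin{proposition} \label{model}
Let $b\in\ZZ$, $p=nb-d$ and $p<\alpha<p+n$. Then $(E,V)\mapsto(I_{b-1},I_b)$ is an isomorphism
$$
G(\alpha;n,d,1)\simeq X_b(p,n).
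$$
\end{proposition}

\begin{proof}
Let $(E,V)$ be $\alpha$-stable. For $j=b-1,b$, Lemma \ref{stab} shows that $H^1(E^*(j))=0$ and that $\sigma_j$ is
injective. By Riemann--Roch, $\dim I_{b-1}=p$ and $\dim I_b=p+n$. Hence $(I_{b-1},I_b)\in X_b(p,n)$.

Conversely, given $(U,W)\in X_b(p,n)$, define $F$ by
$$
0\ra U\otimes\cO(-1)\stackrel{\kappa}{\longrightarrow} W\otimes\cO\ra F\ra0,\qquad
\kappa(f)=xf\otimes y-yf\otimes x.
$$
At the point $(x_0:y_0)$ the map $\kappa$ is multiplication by $y_0x-x_0y$, which is injective. So $F$ is a vector
bundle of rank $n$ and degree $p$, generated by $H^0(F)=W$. The evaluation $W\otimes\cO\ra\cO(b)$ vanishes on the image
of $\kappa$. It therefore induces a map $F\ra\cO(b)$, that is, a section $s$ of $E:=F^*(b)$, and $\sigma_b$ is the
inclusion $W\subset S_b$. Thus $(E,\KK s)$ has type $(n,d,1)$ and satisfies $(A_b)$ and $(B_b)$.

These constructions are mutually inverse. Starting from $(U,W)$, we have just seen that $I_b=W$. For $f\in U$, the
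sections $[xf],[yf]$ of $F$ satisfy $y[xf]=x[yf]$, so $[xf]/x$ and $[yf]/y$ glue to a section of $F(-1)$, which
$\sigma_{b-1}$ maps to $f$. Hence $U\subset I_{b-1}$, and the dimensions agree. Starting from $(E,V)$, identify
$U=I_{b-1}$ and $W=I_b$ with $H^0(E^*(b-1))$ and $H^0(E^*(b))$. The evaluation $W\otimes\cO\ra E^*(b)$ is surjective and
vanishes on the image of $\kappa$. As the ranks are equal, it induces an isomorphism $F\simeq E^*(b)$, and this respects
the maps to $\cO(b)$.

Finally, all of this works over a base scheme $T$. After twisting by a line bundle from $T$, a family of
$\alpha$-stable systems is a vector bundle $\cE$ on $T\times\PP^1$ with a section. Since $H^1$ vanishes on the fibres,
the direct images of $\cE^*(j)$ on $T$ for $j=b-1,b$ are locally free and commute with base change. So the $\sigma_j$
embed them as subbundles of $S_j\otimes\cO_T$. The two preceding paragraphs apply unchanged to subbundles $U,W$.
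Hence $X_b(p,n)$ represents the moduli functor.
\end{proof}

We now pass to the notation of \cite{ln3}. Write $d=na-t$ with $0\le t<n$. For $e\in\ZZ$ put $\alpha_e:=ne+t$ and let
$G_e$ be the moduli space for $\alpha_e<\alpha<\alpha_{e+1}$. Then
\begin{equation} \label{dict}
G_e\simeq X_b(p,n),\quad G_{e-1}\simeq X_{b-1}(p-n,n),\quad\mbox{where } b=a+e,\ p=\alpha_e.
\end{equation}
Now $X_b(p,n)$ is non-empty if and only if $0\le p\le b+1-n$; for sufficiency take $U=x^{b-p}S_{p-1}$ and
$W\supset x^{b-p}S_p$. So for $n\ge2$ the space $G_e$ is non-empty if and only if $0\le e\le l-1$, where
$$
a-t=l(n-1)+m,\qquad 0\le m<n-1.
$$

The {\it flip loci} at $\alpha_e$ are the set $G_e^+\subset G_e$ of systems which are not in $G_{e-1}$ and the set
$G_e^-\subset G_{e-1}$ of systems which are not in $G_e$. By Lemma \ref{stab} they have the same open complement
\begin{equation} \label{common}
G_e\setminus G_e^+=G_{e-1}\setminus G_e^-=G(\alpha_e;n,d,1).
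\end{equation}

\section{Determination of the flip loci}

Fix integers $b$ and $p\ge1$, and put
$$
c:=b+1-p,\qquad \Gamma:=Gr(p,S_{b-1}).
$$
For $U\in\Gamma$ define
$$
U^+:=xU+yU\subset S_b,\qquad U^-:=\{f\in S_{b-2}\;:\;xf,\,yf\in U\}.
$$

\begin{lemma} \label{dim}
There is an integer $i$ with $1\le i\le\min(p,c)$ such that $\dim U^+=p+i$ and $\dim U^-=p-i$.
\end{lemma}

\begin{proof}
Since $xU\cap yU=xyU^-$, the two dimensions add up to $2p$. If $0\neq f\in U$ is divisible by as high a power of $x$
as possible, then $xf\notin yU$; so $i\ge1$. The upper bounds are clear.
\end{proof}

Let $Z_i\subset\Gamma$ be the locally closed reduced subvariety on which $\dim U^+=p+i$. Note that it depends on
$b$ and $p$, but not on $n$. For every $n\ge1$ we have two projections
$$
X_{b-1}(p-n,n)\stackrel{\pi_-}{\longrightarrow}\Gamma\stackrel{\pi_+}{\longleftarrow}X_b(p,n),
$$
given by $\pi_-(U',U)=U$ and $\pi_+(U,W)=U$.

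\begin{proposition} \label{fibres}
Over $Z_i$ the maps $\pi_+$ and $\pi_-$ are Zariski locally trivial bundles, with fibres $Gr(n-i,c-i)$ and
$Gr(n-i,p-i)$ respectively.
\end{proposition}

\begin{proof}
Over $Z_i$ the spaces $U^+$ and $U^-$ form vector bundles, being the image and the kernel of bundle maps of
constant rank. To choose $W$ is to choose a subspace of dimension $n-i$ in $S_b/U^+$, which has dimension $c-i$.
To choose $U'$ is to choose a subspace of codimension $n-i$ in $U^-$, which has dimension $p-i$.
\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{flips}
Let $n\ge1$ and let $e$ be an integer with $\alpha_e>0$. For $1\le r\le n-1$ put
$$
M_e^r:=G(\alpha_e;n-r,d-r(a+e),1).
$$
Then there are decompositions into locally closed subvarieties
$$
G_e^+=\bigsqcup_{r=1}^{n-1}V_e^{r+},\qquad G_e^-=\bigsqcup_{r=1}^{n-1}V_e^{r-},
$$
such that

{\em (a)} $V_e^{r+}$ is a $Gr(r,a-t-(n-1)(e+1)+r)$-bundle over $M_e^r$;

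{\em (b)} $V_e^{r-}$ is a $Gr(r,r-n+en+t)$-bundle over $M_e^r$.

\noindent
These bundles are Zariski locally trivial. In particular, for $e\ge1$ one passes from $G_0$ to $G_e$ by removing the
$V_{e'}^{r-}$ and inserting the $V_{e'}^{r+}$, successively for $e'=1,\ldots,e$.
\end{theorem}

\begin{proof}
Take $b=a+e$ and $p=\alpha_e$. Under the identifications \eqref{dict}, both $\pi_+$ and $\pi_-$ send $(E,V)$ to
$U=I_{b-1}$. Put
$$
V_e^{r\pm}:=\pi_\pm^{-1}(Z_{n-r}),\qquad 0\le r\le n-1.
$$
By Proposition \ref{fibres} these sets partition $G_e$ and $G_{e-1}$ respectively. They are bundles over $Z_{n-r}$ with
fibres $Gr(r,c-n+r)$ and $Gr(r,p-n+r)$, which are the Grassmannians in (a) and (b).

To interpret $r$, consider the multiplication map
$$
\nu: S_1\otimes H^0(E^*(b-1))\ra H^0(E^*(b)).
$$
On both $G_e$ and $G_{e-1}$ condition $(A_b)$ holds. So the target of $\nu$ has dimension $p+n$, and the dimension of
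its cokernel is the number of summands $\cO(b)$ of $E$. The image of $\sigma_b\circ\nu$ is $U^+$, of dimension $p+n-r$.

On $G_e$ the map $\sigma_b$ is injective, so $r$ is the number of summands $\cO(b)$ of $E$. Thus $r=0$ if and only if
$(A_{b-1})$ holds. On $G_{e-1}$ the map $\nu$ is surjective, so $r=\dim\ker\sigma_b$. Thus $r=0$ if and only if $(B_b)$
holds. By Lemma \ref{stab} (b), both $V_e^{0+}$ and $V_e^{0-}$ are equal to the open set \eqref{common}, and the remaining
strata make up the flip loci.

Since the fibre for $r=0$ is a point, we have also shown that $\pi_+$ induces an isomorphism
$$
G(p;n,nb-p,1)\simeq Z_n.
$$
This holds for every $n\ge1$. Replacing $n$ by $n-r$, with the same $b$ and $p$, gives $M_e^r\simeq Z_{n-r}$.
\end{proof}

By \eqref{common}, applied in rank $n-r$, the base $M_e^r$ is the complement of the flip locus in each of the two moduli
spaces of type $(n-r,d-r(a+e),1)$ adjacent to $\alpha_e$. It is the space written
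$G_e^r\setminus G_e^{r+}=G_{e-}^r\setminus G_e^{r-}$ in \cite{ln3}. So the cases $1\le e\le l-1$ of Theorem \ref{flips}
are \cite[Proposition 3.4 and Theorem 3.5]{ln3}.

\begin{remark}
The strata and their projections are also the same as in \cite{ln3}. On $V_e^{r+}$ put $E':=E/\cO(b)^r$. Then
$H^0(E'^*(j))\subset H^0(E^*(j))$, with equality for $j=b-1$. On $V_e^{r-}$ the number $r=h^0(Q^*(b))$ counts the summands
$\cO(b)$ of $Q$; let $E'$ be the kernel of $E\ra Q\ra\cO(b)^r$. Then $H^0(E^*(b-1))\simeq H^0(E'^*(b-1))$, because
$\cO(-1)$ has no cohomology. In either case $E'$, with the induced section, satisfies $(A_{b-1})$ and $(B_b)$ and has the
same space $I_{b-1}$ as $(E,V)$. It is therefore the image of $(E,V)$ in $M_e^r$.
\end{remark}

\section{Hodge polynomials}

We use the following standard properties of the Hodge polynomial $\epsilon(Y)\in\ZZ[u,v]$ of a complex variety $Y$
(see \cite{de}, \cite[section 2]{mov}). It is additive for finite decompositions into locally closed subvarieties and
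multiplicative for Zariski locally trivial bundles. For $Y$ smooth and projective, the coefficient of $u^iv^j$ is
$(-1)^{i+j}h^{i,j}(Y)$. With $q:=uv$, the Hodge polynomial of $Gr(r,N)$ is the Gaussian binomial coefficient
$$
\qb{N}{r}=\prod_{j=1}^{r}\frac{1-q^{N-r+j}}{1-q^j}\qquad(0\le r\le N).
$$
We set this symbol equal to $0$ for all other $r$ and $N$. Recall the identities
\begin{align}
\qb{N}{i}\qb{N-i}{j-i}&=\qb{N}{j}\qb{j}{i} && (0\le i\le j), \label{flag}\\
\sum_{i\ge1}q^{i(i-1)}\qb{N}{i}\qb{j-1}{i-1}&=\qb{N+j-1}{j} && (N,j\ge1). \label{vdm}
\end{align}
The first counts two-step flags in two ways. The second is a case of the $q$-Vandermonde identity; it sorts the
$j$-dimensional subspaces of $\KK^N\oplus\KK^{j-1}$ by the dimension $i$ of their image in $\KK^N$.

\begin{proposition} \label{count}
Let $b\in\ZZ$, $p\ge0$ and $c=b+1-p$. Then for all $n\ge1$,
$$
\epsilon(X_b(p,n))=\qb{c}{n}\qb{p+n-1}{n-1}.
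$$
If $p\ge1$, then for all $i\ge1$,
$$
\epsilon(Z_i)=q^{i(i-1)}\qb{c}{i}\qb{p-1}{i-1}.
$$
\end{proposition}

\begin{proof}
If $p>b$, all the varieties are empty and the right hand sides vanish. If $p=0$, then $X_b(p,n)=Gr(n,b+1)$.
So we may assume $1\le p\le b$ and argue by induction on $b$. Proposition \ref{fibres} for $\pi_-$ and the induction
hypothesis give
$$
\sum_{i=1}^n\epsilon(Z_i)\qb{p-i}{n-i}=\epsilon(X_{b-1}(p-n,n))=\qb{c+n-1}{n}\qb{p-1}{n-1}
$$
for $1\le n\le p$. These equations determine $\epsilon(Z_1),\ldots,\epsilon(Z_p)$ one after the other. The asserted
values satisfy them, since by \eqref{flag} and \eqref{vdm} they turn the left hand side into
$$
\qb{p-1}{n-1}\sum_{i\ge1}q^{i(i-1)}\qb{c}{i}\qb{n-1}{i-1}=\qb{p-1}{n-1}\qb{c+n-1}{n}.
$$
As $Z_i$ is empty for $i>p$, this proves the second formula. Now Proposition \ref{fibres} for $\pi_+$ and the same two
identities give
\begin{align*}
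\epsilon(X_b(p,n))&=\sum_{i=1}^n\epsilon(Z_i)\qb{c-i}{n-i}\\
&=\qb{c}{n}\sum_{i\ge1}q^{i(i-1)}\qb{n}{i}\qb{p-1}{i-1}=\qb{c}{n}\qb{p+n-1}{n-1}. \qedhere
\end{align*}
\end{proof}

To read off the individual Hodge numbers we need smoothness. This is well known. For completeness we include
the rigidity argument of Caldero and Reineke \cite{cr} in our special case, where it works over any $\KK$.

\begin{lemma} \label{smooth}
If $X_b(p,n)$ is non-empty, it is smooth of codimension $2p(c-n)$ in $Gr(p,S_{b-1})\times Gr(p+n,S_b)$.
\end{lemma}

\begin{proof}
We may assume $b\ge1$. The scheme $X_b(p,n)$ is the zero scheme of a section of the vector bundle with fibre
$\Hom(U,S_b/W)^{\oplus2}$. The derivative of this section at a zero is a quotient of the map
$$
\End S_{b-1}\oplus\End S_b\ra\Hom(S_{b-1},S_b)^{\oplus2},\quad(\xi,\eta)\mapsto(x\xi-\eta x,\;y\xi-\eta y).
$$
It suffices to show that this map is surjective. Its source and target have dimensions $2b(b+1)+1$ and $2b(b+1)$,
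so we must show that the kernel is a line. If $(\xi,\eta)$ is in the kernel, then $\eta(\lambda f)=\lambda\xi(f)$ for every
linear form $\lambda$. So every squarefree form of degree $b$ divides its image under $\eta$, and is thus an eigenvector.
Such forms are dense in $S_b$. Hence $\eta$ is a scalar, and $\xi$ is the same scalar.
\end{proof}

The following theorem is \cite[Theorem 5.1]{ln3}, with closed formulae in place of the recursion.

\begin{theorem} \label{hodge}
Let $\KK=\CC$, $n\ge2$ and $0\le e\le l-1$. Put $p=ne+t$ and $c=a-t-(n-1)e+1$. Then
\begin{align*}
\epsilon(G_e)&=\qb{c}{n}\qb{p+n-1}{n-1},\\
\epsilon(G_e^+)&=\qb{c}{n}\left(\qb{p+n-1}{n-1}-q^{n(n-1)}\qb{p-1}{n-1}\right),\\
\epsilon(G_{e+1}^-)&=\left(\qb{c}{n}-q^{n(n-1)}\qb{c-n+1}{n}\right)\qb{p+n-1}{n-1}.
\end{align*}
Moreover $G_e$ is smooth and projective, and $h^{i,j}(G_e)=0$ for $i\ne j$.
\end{theorem}

\begin{proof}
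The first formula follows from \eqref{dict} and Proposition \ref{count}. For $p\ge1$ the proof of Theorem \ref{flips}
shows that $G_e\setminus G_e^+\simeq Z_n$, while for $p=0$ this set is empty. This gives the second formula. In the same
way $G_e\setminus G_{e+1}^-$ is the variety $Z_n$ belonging to $(b+1,p+n)$, which gives the third. The last assertion
follows from Lemma \ref{smooth}, as $\epsilon(G_e)$ is a polynomial in $uv$.
\end{proof}

\section{Comments}

\subsection{}
The descriptions of the first and last moduli spaces in \cite[section 4]{ln3} are included in the above.
Let $n\ge2$ and $l\ge1$. If $t=0$, then $G_0\simeq X_a(0,n)=Gr(n,a+1)$. If $t>0$, Theorem \ref{flips} with $e=0$
describes $G_0=G_0^+$; here $p=t$, so by Lemma \ref{dim} only the strata with $r\ge n-t$ occur. With $e=l$ it describes
$G_{l-1}=G_l^-$; here $c=m+1$, so only the strata with $r\ge n-m-1$ occur.

\subsection{}
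For $n=2$ and $1\le e\le l-1$ the flip is a blow-up followed by a blow-down, as in Thaddeus \cite{th} and
\cite[Theorem 6.3]{ln3}. This too can be seen on $\Gamma$. Let $\cU$ be the tautological bundle. By Lemma \ref{dim} the map
$(x,y):\cU\oplus\cU\ra S_b\otimes\cO_\Gamma$ has rank $\ge p+1$ everywhere. Locally it is therefore the direct sum of an
identity matrix and a $(c-1)\times(p-1)$ matrix $\psi$. The zero scheme of $\psi$ is $X_b(p,1)$, which by
Lemma \ref{smooth} is smooth of codimension $(c-1)(p-1)$ in $\Gamma$. So near its zeros $\psi$ is a smooth morphism to the
space of matrices.

Now $G_e$ parametrizes the lines containing the image of $\psi$, and $G_{e-1}$ the hyperplanes contained in its kernel.
Where $\psi\neq0$ the two spaces coincide. For the generic matrix they are the total spaces of $\cO(-1)^{p-1}$ on
$\PP^{c-2}$ and of $\cO(-1)^{c-1}$ on $\PP^{p-2}$. Their fibre product is the total space of $\cO(-1,-1)$, which is the
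blow-up of each along the zero section. Since blowing up commutes with smooth base change, $G_{e-1}\times_\Gamma G_e$ is
the blow-up both of $G_{e-1}$ along $G_e^-$ and of $G_e$ along $G_e^+$.

\subsection{}
In \cite[8.2]{ln3} Lange and Newstead ask for simple descriptions of $G_0$ and $\epsilon(G_0)$ for all $t$, and for a
geometric description of $G_e$ which accounts for their formulae. Proposition \ref{model} and Theorem \ref{hodge} provide
these for all $n$, $t$ and $e$. The product formula for $\epsilon(G_e)$ specializes to \cite[Proposition 6.8]{ln3} for
$n=2$ and to \cite[Corollary 7.2]{ln3} for $e=0$ and $t\le2$.

\end{document}
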